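\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vr}{\boldsymbol{\rho}}
\newcommand{\vN}{\boldsymbol{N}}
\newcommand{\ve}{\boldsymbol{e}}
\newcommand{\id}{\mathrm{ideal}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\sat}{\mathrm{sat}}
\newcommand{\1}{\mathbf{1}}

\begin{document}

\title[The ideal mixture approximation without compactness hypotheses]
{The ideal mixture approximation\\ without compactness hypotheses}
\author{Claude}
\date{Autonomous unpublished manuscript}
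\maketitle

\begin{quote}
We compare a continuum gas with an attractive pair potential of finite range to the ideal
mixture of its clusters, at small density $\rho$ and with no assumption on the shape of
clusters or ground states. (a) For superstable potentials, the constrained free energies of
the two models differ by $O(\rho^2\log(1/\rho))$, uniformly over all cluster size
distributions, including those with mass in infinite clusters. (b) For stable potentials
and every temperature, the free energies differ by $O(\rho^2)$, and (c) the minimising
distributions obey two-sided pointwise bounds. The exponent $2$ is optimal. In the regimes
treated by Jansen and K\"onig, we replace their relative error $\rho^{1/(d+1)}$ by the
optimal error $\rho$.
\end{quote}

\bigskip\noindent
{\it MSC 2020.} Primary 82B21; Secondary 60F10, 60D05.

\medskip\noindent
{\it Keywords and phrases.} Classical particle system, canonical ensemble, cluster size
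distribution, excluded volume, large deviations.

\section{Introduction and main results}

\noindent In the Frenkel--Band picture, a dilute gas of attracting particles is a mixture of
clusters that ignore one another \cite{Hill,Sator}. Jansen and K\"onig \cite{JK} bounded the
error of this picture in the canonical ensemble, where a part of the mass may sit in
unboundedly large clusters. Their method gives each cluster a cubic cell of its own. It
therefore needs hypotheses saying that large clusters are compact, and it loses a power of
the density even for small clusters.

We show that the approximation is accurate to second order in the density, up to a
logarithm, whatever the clusters look like. Large clusters placed independently will
overlap. However, only a fraction $O(\rho)$ of their particles take part in the overlaps,
and we can resolve these at a proportional cost without changing any cluster size.

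\subsection{The model}

The energy of $x=(x_1,\dots,x_N)\in(\R^d)^N$ is $U(x)=\sum_{i<j}v(|x_i-x_j|)$. We always
impose the standing assumption of \cite{JK,JKM}.

\medskip\noindent\textbf{Assumption (V).} {\it For some $r_{\rm hc}\ge0$, the function
$v\colon[0,\infty)\to\R\cup\{\infty\}$ is infinite exactly on $[0,r_{\rm hc}]$ and continuous
on $[r_{\rm hc},\infty)\cap(0,\infty)$. Its range $b=\sup\operatorname{supp}v$ is finite,
and $v<0$ on some interval $(b',b)$. It is stable: $U(x)\ge-BN$ for some $B>0$ and all
$N$ and $x$.}

\medskip
In particular $v\ge-2B$. Fix $R>b$, and let $\omega$ be the volume of a ball of radius $R$.
Put
\[
 w_i(x)=\#\{j:|x_j-x_i|\le R\}\ge1,\qquad W(x)=\sum_iw_i(x).
\]
The potential is \emph{superstable} if $U(x)\ge AW(x)-BN$ for some $A,B>0$. This holds when
$r_{\rm hc}>0$, and also when $v(r)\ge r^{-d-\eps}$ near $0$, as for truncated Lennard-Jones
potentials \cite{Ruelle}. We assume superstability only where we say so.

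A configuration is \emph{$r$-connected} if the graph joining its points at distance $\le r$
is connected. Connected means $R$-connected, and the components are the \emph{clusters}.
Let $N_k(x)$ count the clusters with $k$ particles. In the limit of large cubes $\Lambda$
with $N/|\Lambda|\to\rho$, the free energy is
\[
 f(\beta,\rho)=-\lim\frac{\log Z_\Lambda(N)}{\beta|\Lambda|},\qquad
 Z_\Lambda(N)=\frac1{N!}\int_{\Lambda^N}\e^{-\beta U(x)}\,\dd x .
\]
It is convex in $\rho$. By \cite[Theorem 1.1]{JKM}, in the same limit the image of the
measure $\frac1{N!}\e^{-\beta U(x)}\dd x$ under $x\mapsto(N_k(x)/|\Lambda|)_{k\in\N}$
satisfies a large deviation principle, in the product topology and with speed
$\beta|\Lambda|$. The rate function $f(\beta,\rho,\cdot)$ is the \emph{constrained free
energy}. It is convex, lower semicontinuous and infinite outside
\[
 \mathcal M_\rho=\Big\{\vr\in[0,\infty)^\N:\sum_kk\rho_k\le\rho\Big\},
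\]
and its minimum is $f(\beta,\rho)$. For $\vr\in\mathcal M_\rho$ we write $m=\sum_k\rho_k$,
$m_{>K}=\sum_{k>K}\rho_k$, $\rho_{\le K}=\sum_{k\le K}k\rho_k$ and
$\rho_\infty=\rho-\sum_kk\rho_k$.

\subsection{The ideal-mixture model}

The cluster partition functions are
\[
 Z_k=\e^{-\beta kf_k^\cl(\beta)}=\frac1{k!}\int_{(\R^d)^{k-1}}
 \e^{-\beta U(0,x_2,\dots,x_k)}\1\{(0,x_2,\dots,x_k)\text{ connected}\}\,
 \dd x_2\cdots\dd x_k .
\]
The limit $f^\cl_\infty=\lim_kf_k^\cl$ exists in $\R$ \cite{DS,JKM}. The ideal mixture has
the constrained free energy
\[
 f^\id(\beta,\rho,\vr)=\sum_kk\rho_kf_k^\cl+\rho_\infty f_\infty^\cl
 +\frac1\beta\sum_k\rho_k(\log\rho_k-1),
\]
whose minimum over $\mathcal M_\rho$ is denoted by $f^\id(\beta,\rho)$. We recall the
minimiser from \cite[Section~1.5]{JK}. Put $z_k=Z_k\e^{\beta kf_\infty^\cl}$ and
$\rho_\sat=\sum_kkz_k\in(0,\infty]$. Then
\begin{equation}\label{idealmin}
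 \rho_k^\id=Z_k\e^{\beta\mu^\id k}=z_k\e^{-\lambda k},\qquad
 \beta f^\id(\beta,\rho)=\beta\mu^\id\rho-m^\id,
\end{equation}
where $m^\id=\sum_k\rho^\id_k$ and $\lambda=\beta(f_\infty^\cl-\mu^\id)$. If
$\rho<\rho_\sat$, then $\lambda>0$ is fixed by $\sum_kk\rho_k^\id=\rho$; otherwise
$\lambda=0$. We study the errors
\[
 \Delta(\rho,\vr)=\beta\big(f(\beta,\rho,\vr)-f^\id(\beta,\rho,\vr)\big),\qquad
 \Delta(\rho)=\beta\big(f(\beta,\rho)-f^\id(\beta,\rho)\big).
\]

We also need $E_k=\inf_{(\R^d)^k}U$, $e_\infty=\lim_kE_k/k$ and
$\nu^*=\inf_k(E_k-ke_\infty)$. Under (V) one has $\nu^*>0$ \cite[Lemma 1.3]{JKM}, and
$f_k^\cl(\beta)\to E_k/k$ as $\beta\to\infty$ for each $k$ \cite[Lemma 3.1]{JK}.

\subsection{Earlier bounds and their hypotheses}

Four hypotheses appear in \cite{JK}.
\begin{itemize}
\item[(H1)] Distances in ground states are at least some $r_{\min}>r_{\rm hc}$, and $v$ is
 uniformly H\"older continuous on $[r_{\min},\infty)$.
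\item[(H2)] Ground states with $k$ particles have diameter $O(k^{1/d})$.
\item[(H3)] For some $c>0$ and all large $\beta$, with $a=ck^{1/d}$,
 \[
 \frac1{k!\,a^d}\int_{([0,a]^d)^k}\e^{-\beta U(x)}\1\{x\text{ connected}\}\,\dd x
 =Z_k\,\e^{o(k)}\qquad(k\to\infty).
 \]
\item[(H4)] For some $c,\gamma>0$ and all large $\beta$, one has
 $z_k\le\e^{-c\beta k^\gamma}$ for all $k$.
\end{itemize}
In \cite{JK}, (H4) is stated with $\gamma=1-1/d$, and it is noted that any $\gamma>0$ would
do. Hypothesis (H1) is mild. The other three are difficult statements about the condensed
phase.

Under (H1) and (H2), for large $\beta$, small $\rho$ and $1\le K<(\rho/3)^{-1/(d+1)}$,
\cite[Theorem~1.1]{JK} gives
\begin{equation}\label{JK1}
 0\le\Delta(\rho,\vr)\le C\Big(\rho_{\le K}^{(d+2)/(d+1)}+(\rho-\rho_{\le K})\log\beta
 -m_{>K}\log m_{>K}\Big).
\end{equation}
If a fixed fraction of the mass lies in large clusters, this bound on the error per particle
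does not tend to zero with $\rho$. Let
$H(\boldsymbol p;\boldsymbol q)=\sum_k(q_k-p_k+p_k\log(p_k/q_k))$. Theorems 1.2 and 1.3 of
\cite{JK} state that, for every minimiser $\vr$ of $f(\beta,\rho,\cdot)$,
\begin{equation}\label{JK2}
 \frac{\Delta(\rho)}{m^\id}+\Big|\frac m{m^\id}-1\Big|^2
 +H\Big(\frac{\vr}m;\frac{\vr^\id}{m^\id}\Big)\le C\rho^{1/(d+1)} .
\end{equation}
This is proved for large $\beta$ and small $\rho$ under (H1), (H3) and (H4) in $d\ge2$, and
for $\rho<\e^{-\beta(\nu^*+\eps)}$ under (H1) and (H2). We know of no later improvement of
these bounds.

\subsection{Our results}

None of (H1)--(H4) is used in the first two theorems. All three theorems hold in every
dimension and for every $R>b$.

\begin{theorem}[Constrained free energy]\label{thm1}
Let $v$ be superstable and $\beta_0>0$. There are $\overline\rho,c,C>0$, depending only on
$d,b,R,A,B,\beta_0$, such that for all $\beta\ge\beta_0$, $\rho\in(0,\overline\rho)$ and
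$\vr\in\mathcal M_\rho$,
\begin{equation}\label{main}
 c\,\rho\,m\le\Delta(\rho,\vr)\le C\rho^2\Big(\beta+\log\frac1\rho\Big).
\end{equation}
Moreover, for every integer $0\le K\le1/(2\omega\rho)$, with $\sigma=\rho-\rho_{\le K}$,
\begin{equation}\label{refined}
 \Delta(\rho,\vr)\le2\omega\rho\,\rho_{\le K}+C\sigma^2\Big(\beta+\log\frac1\sigma\Big),
\end{equation}
where the last term is $0$ if $\sigma=0$.
\end{theorem}

After minimisation the logarithm disappears, and stability is enough.

\begin{theorem}[Free energy and minimisers]\label{thm2}
There are $\overline\rho,C>0$, depending only on $d,b,R,B$, such that the following holds
for all $\beta>0$ and $\rho\in(0,\overline\rho)$.
\begin{enumerate}
\item $0\le\Delta(\rho)\le C(1+\beta)\rho^2$.
\item Every minimiser $\vr$ of $f(\beta,\rho,\cdot)$ satisfies
\[
 1-\omega k\rho\le\frac{\rho_k}{\rho_k^\id}\le\e^{C(1+\beta)k\rho}\quad(k\in\N),\qquad
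 \sum_k|\rho_k-\rho_k^\id|\le C(1+\beta)\rho^2 .
\]
\end{enumerate}
\end{theorem}

In the two regimes of \eqref{JK2} we find the exact order of the error in the free energy.

\begin{theorem}\label{thm3}
Suppose either that {\rm(a)} $\eps>0$ is fixed and we restrict to
$\rho\le\e^{-\beta(\nu^*+\eps)}$, or that {\rm(b)} {\rm(H3)} and {\rm(H4)} hold. Then there
are $\overline\beta,\overline\rho,C>0$ such that for $\beta\ge\overline\beta$,
$\rho\in(0,\overline\rho)$ and every minimiser $\vr$ of $f(\beta,\rho,\cdot)$,
\begin{equation}\label{sharp}
 \frac{\Delta(\rho)}{m^\id}+\frac1{m^\id}\sum_k|\rho_k-\rho_k^\id|
 +H\Big(\frac{\vr}m;\frac{\vr^\id}{m^\id}\Big)\le C\rho .
\end{equation}
Conversely, $\Delta(\rho)\ge c\,\rho\,m^\id$ throughout the setting of Theorem~\ref{thm1}.
\end{theorem}

Theorem~\ref{thm1} is proved in Section~\ref{sec2}, and the other two in
Section~\ref{sec3}.

\subsection{Discussion}

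\emph{Optimality.} A gas of monomers has $m=\rho$. Hence, for fixed $\beta$, the supremum
of $\Delta(\rho,\cdot)$ lies between $c\rho^2$ and $C\rho^2\log(1/\rho)$. The factor $\beta$
in Theorems~\ref{thm1} and~\ref{thm2}(1) is the price of breaking bonds. With constants that
depend only on the stated parameters, it cannot be replaced by $o(\beta)$:
Appendix~\ref{app} gives planar potentials, with these parameters fixed, for which
$\Delta(\rho)\ge c\beta\rho^2$ at arbitrarily small densities and all large $\beta$.

\emph{Comparison with \cite{JK}.} Theorem~\ref{thm3} removes (H1) and (H2) from
\eqref{JK2}, and it improves the bound on $|m/m^\id-1|$ from $\rho^{1/(2d+2)}$ to $\rho$.
Theorem~\ref{thm2} also gives relative bounds beyond the line $\rho=\e^{-\beta\nu^*}$,
under (V) alone. Indeed, we shall see that $m^\id\ge c\rho$ in case (a), and $m^\id$ is
nondecreasing in $\rho$. So for $\rho=\e^{-\beta\nu}$ with $\nu^*/2<\nu\le\nu^*$, the first
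two terms of \eqref{sharp} are at most $\e^{-\beta(2\nu-\nu^*-o(1))}$.

When $\beta\sigma\gg\log\beta$, the term $\sigma\log\beta$ in \eqref{JK1}, which uses (H1)
and (H2), is smaller than our $\beta\sigma^2$. The two approaches can be combined.
Inequality \eqref{small} below needs only (V). Inserting \eqref{JK1} into it gives, under
(H1) and (H2) and for large $\beta$,
\[
 \Delta(\rho,\vr)\le2\omega\rho\,\rho_{\le K}+C(\sigma\log\beta-m_{>K}\log m_{>K}),
 \qquad1\le K\le1/(2\omega\rho).
\]
The lower bound in \eqref{main} shows that a term of order $\rho m$ is present even if the
infinite clusters are compact. Such a term should be added to the variant of \eqref{JK1}
stated under (H3) in the arXiv version of \cite{JK}, as one sees from $\vr=(t,0,0,\dots)$
with $t\downarrow0$. This does not affect \eqref{JK2}.

\emph{Related work and ideas used.} Bounds on cluster densities by insertion and deletion
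are classical in the grand-canonical ensemble; see M\"urmann \cite{Mu}, Lebowitz and Penrose
\cite{LP}, and Jansen \cite{J}. Lemma~\ref{lem:EL} is a canonical version of them.
Multispecies virial expansions \cite{JTTU} give finer information inside their domain of
convergence, whereas our point is uniformity over $\mathcal M_\rho$. We use the
concatenation argument of Klarner \cite{Kl} and of Dickman and Schieve \cite{DS}, and the
alteration method and the Lov\'asz local lemma \cite{AS}. The separation of small from
large clusters and the entropy identity \eqref{entropy} come from \cite{JK}. The main new
ingredients are the folding and threading constructions of
Sections~\ref{sec:re}--\ref{sec:thread} and the deletion rule in
Proposition~\ref{prop:del}.

\emph{What remains open.} We do not know whether the logarithm or the superstability is
needed for the upper bound in \eqref{main}. Nor do we know whether \eqref{sharp} can fail
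for a single potential satisfying (V) when $\overline\rho$ may depend on that potential.
Like those of \cite{JK}, our bounds do not imply a phase transition; see \cite{HJLP,OAI}
for recent work on that question.

\section{Proof of Theorem~\ref{thm1}}\label{sec2}

The constants $c,C>0$ may change from line to line and depend only on the parameters named
in the theorem being proved. Numbered constants are fixed. The density $\rho$ is small, and
we abbreviate
\[
 \Theta=\beta+\log(1/\rho).
\]
Sections~\ref{sec:prep} and~\ref{sec:small} use only (V), unless stated otherwise.

\subsection{Independent clusters}\label{sec:prep}

Define the measure $\zeta_k(\dd x)=\frac1{k!}\e^{-\beta U(x)}\1\{x\text{ connected}\}\dd x$
on $(\R^d)^k$. It is $Z_k$ times the product of Lebesgue measure for the \emph{root} $x_1$
and a probability law $\P_k$ for the \emph{shape} $(x_i-x_1)_i$.

Let $\vN=(N_k)_k$ be a finitely supported sequence in $\N_0$, and $N=\sum_kkN_k$. For each
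$k$, throw $N_k$ clusters into $\Lambda$, all independently, with uniform roots and with
shapes of law $\P_k$. Let $P_\Lambda(\vN)$ be the probability that they lie in $\Lambda$ and
have mutual distances $>R$. The part of $Z_\Lambda(N)$ that comes from configurations with
cluster counts $\vN$ equals
\begin{equation}\label{factor}
 Z^\id_\Lambda(\vN)\,P_\Lambda(\vN),\qquad\text{where}\quad
 Z^\id_\Lambda(\vN)=\prod_k\frac{(|\Lambda|Z_k)^{N_k}}{N_k!}.
\end{equation}
A sequence of pairs $(\Lambda,\vN)$ \emph{approximates} $(\rho,\vr)$ if
$|\Lambda|\to\infty$, $N/|\Lambda|\to\rho$ and $N_k/|\Lambda|\to\rho_k$ for each $k$. We put
$\Delta(0,\boldsymbol0)=0$.

\begin{lemma}\label{lem:var}
Along every approximating sequence,
$|\Lambda|^{-1}\log Z_\Lambda^\id(\vN)\to-\beta f^\id(\beta,\rho,\vr)$. Moreover,
\[
 \Delta(\rho,\vr)=\inf\liminf\Big(-\frac1{|\Lambda|}\log P_\Lambda(\vN)\Big),
\]
where the infimum is over approximating sequences. In particular, $\Delta$ is nonnegative
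and jointly lower semicontinuous.
\end{lemma}

\begin{proof}
Apply Stirling's formula to the factors with $k\le K$. For the others use
$f_k^\cl\to f_\infty^\cl$ and
\begin{equation}\label{tlog}
 t\log(\e/t)\le2t\log k+k^{-2}\qquad(t\ge0).
\end{equation}
With $t=N_k/|\Lambda|$, this shows
$0\le|\Lambda|^{-1}\sum_{k>K}\log(|\Lambda|^{N_k}/N_k!)\le CK^{-1}\log K$. Letting
$K\to\infty$ proves the first claim.

By the large deviation upper bound, the exponential growth rate of \eqref{factor} is at most
$-\beta f(\beta,\rho,\vr)$ along every approximating sequence. There are only
$\e^{O(\sqrt N)}$ integer partitions of $N$. So the large deviation lower bound, applied to
shrinking neighbourhoods of $\vr$, gives a sequence that attains this rate. This proves the
formula. Semicontinuity follows from it by a diagonal argument.
\end{proof}

Let $\mathcal C$ be the set of $u\in\R^d$ with $|u|\le R$ and first coordinate $>b$, and let
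$c_0=\min\{1,|\mathcal C|\}$. To \emph{concatenate} two clusters, place the leftmost particle
of the second at the rightmost particle of the first plus a vector of $\mathcal C$. The two
parts do not interact, and they can be recovered from the result if their sizes are known.
Hence $Z_{j+l}\ge c_0Z_jZ_l$. Since $Z_1=1$, this and Fekete's lemma give
\begin{equation}\label{super}
 Z_{j+l}\ge c_0Z_jZ_l,\qquad Z_k\ge c_0^{k-1},\qquad z_k\le1/c_0 .
\end{equation}

There is also a bound in the opposite direction. Let $\mathcal K$ be a set of compositions
$(k_1,\dots,k_J)$ of $k$, closed under reordering. Suppose that every shape $x$ in a set
$\mathcal A$ can be partitioned into connected blocks whose sizes form an element of
$\mathcal K$ and whose energies add up to at most $U(x)+E$. Then
\begin{equation}\label{cut}
 Z_k\P_k(\mathcal A)\le\e^{\beta E}\sum_{(k_1,\dots,k_J)\in\mathcal K}
 \frac{\omega^{J-1}k^{J-2}}{J!}\prod_{j=1}^Jk_jZ_{k_j}.
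\end{equation}
Indeed, some $J-1$ pairs of particles at distance $\le R$ join the blocks into a tree. By
Cayley's formula there are $k^{J-2}\prod_jk_j$ choices of these pairs. For a fixed partition
and fixed pairs, integration gives $\omega^{J-1}\prod_jk_j!Z_{k_j}$. Summing over partitions
and dividing by $k!$ yields \eqref{cut}.

Taking all blocks to be singletons, we get $Z_k\P_k(U\ge t)\le\e^{C_0k-\beta t}$ for all
$t\in\R$ and some $C_0>0$. In particular,
\begin{equation}\label{kappa}
 Z_k\le\e^{C_0k-\beta E_k}\le\e^{\kappa k},\qquad z_1\ge\e^{-\kappa},\qquad
 \text{where }\kappa=C_0+\beta B.
\end{equation}

\begin{lemma}\label{lem:apriori}
\begin{itemize}
\item[(i)] For $k\ge2$, $Z_k\le\e^{C(\beta+\log k)}Z_{k-1}$.
\item[(ii)] For $0<\eps<R-b$, $\P_k(x\text{ is not $(R-\eps)$-connected})\le C\eps k^3$.
\item[(iii)] Let $v$ be superstable and $\beta\ge\beta_0$. There is $C_1$ such that, for
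 independent clusters with $N$ particles in total, the sum of their values of $W$ exceeds
 $C_1N$ with probability at most $\e^{-2N}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By stability, some particle has interaction energy $\ge-2B$ with the rest. Its removal
leaves at most $3^d$ components, because each has a point within $R$ of it and these points
are more than $R$ apart. Apply \eqref{cut} with $E=2B$ and $J\le3^d+1$, one block being the
removed particle. By \eqref{super}, $\prod_jZ_{k_j}\le CZ_{k-1}$.

(ii) Remove the longest edge of a minimal spanning tree. This splits $x$ into two connected
parts whose distance lies in $(R-\eps,R]$, so they do not interact. The weight of such
clusters is at most $C\eps\sum_jj(k-j)Z_jZ_{k-j}\le C\eps k^3Z_k$.

(iii) We have $\P_k(W\ge t)\le\P_k(U\ge At-Bk)\le C^k\e^{-\beta(At-Bk)}$. If $At\ge Bk$, we
may replace $\beta$ by $\beta_0$. Hence $\e^{\beta_0AW/2}$ has expectation at most $C^k$,
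and Markov's inequality gives the claim.
\end{proof}

\subsection{Case 1: small clusters}\label{sec:small}

\begin{lemma}\label{lem:insert}
Let $\vr'\in\mathcal M_{\rho'}$, let $\boldsymbol t\ge0$ be supported in $\{1,\dots,K\}$, and
put $\rho=\rho'+\sum_kkt_k$. Then
\[
 \Delta(\rho',\vr')\le\Delta(\rho,\vr'+\boldsymbol t)
 \le\Delta(\rho',\vr')-\sum_{k\le K}t_k\log(1-\omega k\rho),
\]
where the second inequality requires $\omega K\rho<1$.
\end{lemma}

\begin{proof}
Deleting clusters increases $P_\Lambda$. A new $k$-cluster comes within $R$ of one of $N$
given particles with probability at most $\omega kN/|\Lambda|$. For $k\le K$, it leaves
$\Lambda$ with probability $o(1)$. Add the clusters one at a time and use
Lemma~\ref{lem:var}.
\end{proof}

Let $\vr_{>K}=(\rho_k\1\{k>K\})_k$. Since $-\log(1-t)\le2t$ on $[0,\frac12]$, we obtain
\begin{equation}\label{small}
 \Delta(\rho,\vr)\le2\omega\rho\,\rho_{\le K}+\Delta(\rho-\rho_{\le K},\vr_{>K})
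 \qquad\text{for }K\le1/(2\omega\rho).
\end{equation}

For larger clusters it will suffice to treat one size at a time. Let $\ve_k$ be the $k$-th
unit sequence and $\Delta_k(\rho)=\Delta(\rho,\frac\rho k\ve_k)$. A cluster \emph{fits} in an
axis-parallel box $Q$ if it lies in a translate of $Q$. Let $q_k(Q)$ be the
$\P_k$-probability of this event.

\begin{lemma}\label{lem:pack}
If all sides of $Q$ are at least $R$ and $|Q|\le4^{-d-1}k/\rho$, then
$\Delta_k(\rho)\le\frac\rho k\log\frac2{q_k(Q)}$.
\end{lemma}

\begin{proof}
Throw $M=\lfloor\rho|\Lambda|/k\rfloor$ clusters one after another, and require each to fit
in $Q$. Given its shape and the earlier clusters, a new cluster has a forbidden set of roots
of volume at most $4^dM|Q|+o(|\Lambda|)\le|\Lambda|/2$. Thus
$P_\Lambda(M\ve_k)\ge(q_k(Q)/2)^M$.
\end{proof}

For the rest of Section~\ref{sec2}, $v$ is superstable and $\beta\ge\beta_0$. The next three
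subsections prove the following.

\begin{prop}\label{prop:mono}
For all $k>1/(2\omega\rho)$, we have $\Delta_k(\rho)\le C\Theta\rho^2$.
\end{prop}

For $d=1$ this is Lemma~\ref{lem:pack} with $Q=[0,kR]$, so we may assume $d\ge2$.

\subsection{Rearranging a cluster}\label{sec:re}

We shall cut a cluster into pieces and put them together differently. To control the loss
of entropy, we need to recognise the pieces in the result. A small gap in the set of
interparticle distances makes this possible.

For $n\ge2$ let $\eps_n=c_1n^{-3}$ and $\eta=\eta_n=\eps_n/(10n^2)$. An $n$-cluster $x$ is
\emph{regular} if it is $(R-\eps_n)$-connected and $W(x)\le C_1n$. By
Lemma~\ref{lem:apriori} we can fix $c_1<R-b$ so that $\P_n(\text{regular})\ge\frac12$ for
all $n\ge2$. There are fewer than $n^2$ interparticle distances. So for some
$r\in\{R-5j\eta:1\le j\le n^2\}$, none of them lies in $(r-4\eta,r)$. Let $r=r(x)$ be the
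largest such value. Note that $b<R-\eps_n\le r-4\eta$ and $r+2\eta\le R$.

Let $x$ be regular and $D\subset\{1,\dots,n\}$. Put $w(D)=\sum_{i\in D}w_i(x)\ge|D|$. The
\emph{fragments} are the $(r-4\eta)$-components of $x_{D^c}=(x_i)_{i\notin D}$. They have
mutual distances $\ge r$. As in Lemma~\ref{lem:apriori}(i), there are at most $1+3^d|D|$ of
them. For $n\le k\le2n$, the \emph{pieces} are the index sets of the fragments and the
singletons $\{i\}$ with $i\in D\cup\{n+1,\dots,k\}$.

Let $s\ge\max\{1,k-n\}$. We call $y\in(\R^d)^k$ an \emph{$s$-rearrangement} of $x$ if, for
some $D$ with $w(D)\le s$,
\begin{itemize}
\item on each fragment, $y$ is a translate of $x$;
\item distinct pieces have distance $\ge r$ in $y$, and $y$ is $r$-connected;
\item $x$ and $y$ have a point in common.
\end{itemize}

\begin{lemma}\label{lem:transfer}
Let $\mathcal A$ be a measurable set of $M$-tuples of regular $n$-clusters, and let
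$\mathcal B\subset((\R^d)^k)^M$ be measurable. Suppose that for every
$(x^1,\dots,x^M)\in\mathcal A$ there are $s$-rearrangements $y^\alpha$ of $x^\alpha$ such that
$(y^1,\dots,y^M)$ lies in $\mathcal B$ and stays there when each particle is moved by at most
$\eta$. Then
\[
 \zeta_n^{\otimes M}(\mathcal A)\le\e^{CMs(\beta+\log n)}\,\zeta_k^{\otimes M}(\mathcal B).
\]
\end{lemma}

\begin{proof}
For regular $x$ we define a measure $T(x,\dd y)$ on $(\R^d)^k$. Choose $D$ with $w(D)\le s$
according to counting measure. Translate each piece $P\subset\{1,\dots,n\}$ by a vector $u_P$
with $|u_P|\le3nR$, and choose $y_{n+1},\dots,y_k$, all according to Lebesgue measure. Keep
the result $y$ only if it is connected and its $(r-3\eta)$-components are exactly the pieces.

If we start from an $s$-rearrangement and translate each piece by at most $\eta$, the result
is kept. There are at most $Cs$ pieces. Hence
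\begin{equation}\label{Tlow}
 T^{\otimes M}\big((x^1,\dots,x^M),\mathcal B\big)\ge n^{-CMs}\qquad\text{on }\mathcal A.
\end{equation}

Next we claim that
\begin{equation}\label{Tup}
 \int_{\text{regular}}\zeta_n(\dd x)\,T(x,\cdot)\le\e^{Cs(\beta+\log n)}\zeta_k .
\end{equation}
Split the left-hand side according to $r$, $D$ and the partition into pieces. For fixed
$(u_P)$, the map $(x,y_{n+1},\dots,y_k)\mapsto y$ preserves Lebesgue measure. Distinct pieces
do not interact in $y$, so $U(y)=U(x_{D^c})\le U(x)+2Bs$. Integration over $(u_P)$ gives a
factor of at most $n^{Cs}$, and $k!/n!\le(2n)^s$. There are $n^2$ values of $r$ and at most
$(n+1)^s$ sets $D$. Finally, $y$ and $r$ determine the partition. This proves \eqref{Tup},
and the lemma follows from \eqref{Tlow} and \eqref{Tup}.
\end{proof}

We have two ways of joining pieces. The first adds no particles. The second moves the pieces
only slightly.

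\begin{lemma}\label{lem:join}
Let $F_1,\dots,F_J$, $J\ge1$, be finite $r$-connected sets with mutual distances $\ge r$.
\begin{itemize}
\item[(i)] If they lie in a cube of side $a$, they can be translated so that their mutual
 distances are $\ge r$ and their union is $r$-connected and fits in $[0,2a]^d$.
\item[(ii)] Let $\Gamma$ be a finite union of closed segments. Join $F_j$ to a connected
 component of $\Gamma$ if the two intersect, and suppose that this bipartite graph is
 connected. Then one can translate each $F_j$ by less than $r$, keeping $F_1$ fixed, and add
 finitely many points of $\Gamma$, with the following result. The translated sets and the new
 points have mutual distances $\ge r$, their union $G$ is $r$-connected, and every point of
 $\Gamma$ has distance $<r$ from $G$.
\end{itemize}
\end{lemma}

\begin{proof}
In both parts we start from $G=F_1$ and let $G$ absorb the other sets.

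(i) Mark a point $p\in F_1$. Translate $G$ so that $p$ moves straight towards a point of a
remaining set. Stop as soon as $G$ has distance $r$ from some remaining set, absorb that set,
and repeat. By convexity, $p$ never leaves the cube. So each point, when it joins $G$,
differs from $p$ by a vector of $[-a,a]^d$, and this vector never changes afterwards.

(ii) Here $G$ stays at rest. We repeat the following steps as long as possible.

If a remaining set has distance $<2r$ from $G$, move it towards $G$ in the direction of a
closest pair of points. Whenever the moving group is at distance $r$ from another remaining
set, that set joins the motion. Stop when the group has distance $r$ from $G$, and absorb the
group. The displacement is less than $r$.

Otherwise, if some point of $\Gamma$ has distance exactly $r$ from $G$, add it to $G$. Its
distance from the remaining sets is at least $2r-r=r$.

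The procedure ends because $\Gamma$ is bounded. At the end no point of $\Gamma$ has distance
exactly $r$ from $G$. If $F_j$ has been absorbed, its original points have distance $<r$ from
$G$. By continuity, so do all points of every component of $\Gamma$ adjacent to $F_j$. A set
adjacent to such a component cannot be a remaining set. As the graph is connected, every
$F_j$ has been absorbed and all of $\Gamma$ has distance $<r$ from $G$.
\end{proof}

\subsection{Case 2: large clusters are folded}\label{sec:fold}

The next bound takes the place of (H2) and (H3).

\begin{lemma}\label{lem:fold}
For $n\ge2$ and $a\ge20Rn^{1/d}$,
\[
 q_n([0,a]^d)\ge\exp\Big(-C(\beta+\log n)\Big(1+\frac na+\frac{n^2}{a^d}\Big)\Big).
\]
\end{lemma}

\begin{proof}
Let $x$ be regular and $h=a/10$. Cut space into cells by a uniformly shifted cubic grid of
mesh $h$. Translate each cell, with its particles, to $\xi+[0,h]^d$, where the vectors $\xi$
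are independent and uniform in $[0,h]^d$. Let $D$ consist of the particles that were within
$R$ of a grid hyperplane and of those that land within $R$ of a particle from another cell.
A given particle is in $D$ with probability at most $2dR/h+\omega n/h^d$. Since
$W(x)\le C_1n$, some outcome has
\[
 w(D)\le s:=C(1+n/a+n^2/a^d).
\]

Every fragment lay in one cell and has therefore been moved rigidly. The fragments now lie in
$[0,2h]^d$ and have mutual distances $\ge r$. Put the particles of $D$ at distinct points of
$R\Z^d\cap[3h,4h]^d$. Lemma~\ref{lem:join}(i) and a final translation give an
$s$-rearrangement $y$ with $y_1=x_1$ that fits in $[0,8h]^d$.

Apply Lemma~\ref{lem:transfer} with $M=1$ and $k=n$. Take for $\mathcal A$ the regular
clusters with root in a large cube, and for $\mathcal B$ the clusters that fit in $[0,a]^d$
and have their root within $\eta$ of that cube. Letting the cube grow gives
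$\frac12Z_n\le\e^{Cs(\beta+\log n)}Z_n\,q_n([0,a]^d)$.
\end{proof}

Because of the factor $\log n$, we can use this only for sizes polynomial in $1/\rho$. Still
larger clusters will be built from blocks of polynomial size. For this we need a rate of
convergence for $f_n^\cl$.

\begin{lemma}\label{lem:rate}
For $n\ge\rho^{-d-2}$, we have $z_n\ge\e^{-C\Theta\rho n}$.
\end{lemma}

\begin{proof}
Let $k$ be large, and let $x$ be a regular $k$-cluster. Averaging over shifts, we find a grid
of mesh $1/\rho$ such that the set $D$ of particles within $R$ of its hyperplanes has
$w(D)\le C\rho k$. Partition $x$ into the singletons of $D$ and the connected components of
the rest. There are at most $C\rho k$ blocks, and their energies add up to at most
$U(x)+C\rho k$.

Each block $F$ lies in a cube of side $1/\rho$. Dividing this cube into cubes of diameter
$\le R$ and using the Cauchy--Schwarz inequality gives $W(F)\ge c\rho^d|F|^2$. If
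$|F|>\rho^{-d-1}$, then $W(F)\ge c|F|/\rho$. Such blocks have nonnegative energy by
superstability, and together they contain at most $\rho W(x)/c\le C\rho k$ particles. Split
them into singletons. This does not increase the sum of the energies, and it leaves
$J\le C\rho k$ blocks, each of size at most $\rho^{-d-1}$.

Let $\vartheta$ be the maximum of $l^{-1}\log(c_0Z_l)$ over $1\le l\le\rho^{-d-1}$. In
\eqref{cut} we have $\prod_jZ_{k_j}\le c_0^{-J}\e^{\vartheta k}$. Each of $k^J/J!$,
$\prod_jk_j$ and the number of compositions with $J$ parts is at most $(\e k/J)^J$. Hence
\[
 \tfrac12Z_k\le\e^{\vartheta k+C\beta\rho k}\sum_{J\le C\rho k}(Ck/J)^{3J}
 \le\e^{(\vartheta+C\Theta\rho)k}.
\]
Letting $k\to\infty$ gives $\vartheta\ge-\beta f_\infty^\cl-C\Theta\rho$.

Let $l$ attain the maximum, and write $n=pl+l'$ with $0\le l'<l\le\rho n$. By \eqref{super}
and $\vartheta\le\kappa$,
\[
 \log Z_n\ge\vartheta(n-l')+l'\log c_0\ge\vartheta n-C\Theta\rho n.\qedhere
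\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:mono} for $k>\rho^{1-d}/(2\omega)$]
Put $n=\lceil\rho^{-d-2}\rceil$. If $k\le n$, take $a^d=4^{-d-1}k/\rho$. Then $a\ge c/\rho$,
and Lemma~\ref{lem:fold} gives $q_k([0,a]^d)\ge\e^{-C\Theta\rho k}$. The claim follows from
Lemma~\ref{lem:pack}.

If $k>n$, write $k=n_1+\dots+n_p$ with $n\le n_i\le2n$, and take $a^d=32^{-d}n/\rho$.
Lemmas~\ref{lem:fold} and~\ref{lem:rate} give
\[
 z_{n_i}q_{n_i}([0,a]^d)\ge\e^{-C\Theta\rho n_i}.
\]
Concatenate clusters of sizes $n_1,\dots,n_p$ that fit in $[0,a]^d$. Consider the step from
the rightmost particle of one block to that of the next. Its last $d-1$ coordinates have
modulus at most $a+R$, and its law is invariant under a change of sign of any of them. At the
cost of a factor $2^{1-d}$ per step, we require each of these coordinates to point back
towards its value at the rightmost particle of the first block. The result then fits in a box
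$Q$ with one side $p(a+R)$ and $d-1$ sides $4(a+R)$. We have
$|Q|\le4^{d-1}p(2a)^d\le4^{-d-1}k/\rho$ and
\[
 z_k\,q_k(Q)\ge(2^{1-d}c_0)^{p-1}\prod_iz_{n_i}q_{n_i}([0,a]^d)\ge\e^{-C\Theta\rho k}.
\]
Since $z_k\le1/c_0$, Lemma~\ref{lem:pack} applies again.
\end{proof}

This proves Proposition~\ref{prop:mono} for $d=2$.

\subsection{Case 3: intermediate clusters are threaded}\label{sec:thread}

It remains to treat $d\ge3$ and
\begin{equation}\label{range}
 1/(2\omega\rho)<k\le\rho^{1-d}/(2\omega).
\end{equation}
Lemma~\ref{lem:fold} is too weak here, so we let the clusters interpenetrate. Where two of
them meet, we remove particles from both and reconnect each by thin chains. Since $d\ge3$,
the chains can avoid each other.

Tile $\R^d$ by cubes of side $\ell>R$. A set \emph{visits} a cube if it has a point in it.
Suppose that a finite set $X$ is given, together with a point, the \emph{hub}, in each cube
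that it visits. The \emph{skeleton} of $X$ is the union of the segments between hubs of equal
or touching cubes. It lies within $2\sqrt d\,\ell$ of $X$.

\begin{lemma}\label{lem:hub}
Let $d\ge3$. There is $\ell=\ell(d,R)$ with the following property. If $X^1,\dots,X^M$ are
finite sets and no cube is visited by more than $d$ of them, then each set can be given its
own hubs so that the skeletons have mutual distances $>2R$.
\end{lemma}

\begin{proof}
Choose all hubs independently and uniformly in their cubes. For each pair of segments from
different skeletons, consider the event that their distance is at most $2R$. This can occur
only if the cubes involved are a bounded number of steps apart, and we discard the other
pairs. Each remaining event shares a hub with at most $C(d)$ others.

After scaling by $1/\ell$, each event says that two independent random segments, with laws
from a fixed finite list, have distance at most $2R/\ell$. For $d\ge3$ such segments are
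almost surely disjoint. So the largest probability $p$ of an event tends to $0$ as
$\ell\to\infty$. Once $\e p(C(d)+1)\le1$, the Lov\'asz local lemma
\cite[Corollary 5.1.2]{AS} shows that with positive probability none of the events occurs.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:mono} in the range \eqref{range}]
Fix $\ell$ as in Lemma~\ref{lem:hub}. Let $C_3$ bound the number of $b$-separated points in a
ball of radius $2\sqrt d\,\ell$. With a constant $C_2$ to be chosen in Step 1, put
\[
 s=\lceil C_2C_3\rho k\rceil\le C\rho k,\qquad n=k-s\ge k/2,\qquad
 M=\lfloor\rho|\Lambda|/k\rfloor .
\]
We start from clusters of size $n$, so that each has $s$ spare particles. For an $n$-cluster
$x$ with rightmost particle $x_p$, let $\hat x$ consist of $x$ and the $2k$ points
$x_p+(jR,0,\dots,0)$, $1\le j\le2k$. These extra points reserve room for unused spare
particles.

\emph{Step 1: families with few conflicts.} For a family $(x^\alpha)$ of regular
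$n$-clusters, let $D^\alpha$ be the set of particles of $x^\alpha$ within $6\sqrt d\,\ell$ of
some $\hat x^{\alpha'}$ with $\alpha'\ne\alpha$. Call the family \emph{good} if no cube is
visited by more than $d$ of the sets $\hat x^\alpha$, and $w(D^\alpha)\le C_2\rho k$ for all
$\alpha$.

Let $\Lambda'$ be the set of points of $\Lambda$ at distance more than $4kR+2\sqrt d\,\ell$
from its boundary. Throw $2M$ independent $n$-clusters, conditioned to be regular, with roots
uniform in $\Lambda'$. Each $\hat x^\alpha$ has at most $3k$ points. Fix $\alpha$ and
condition on $x^\alpha$. A given particle lies in $D^\alpha$ with probability at most
$C\rho$. Hence $w(D^\alpha)>C_2\rho k$ has probability at most $\frac18$ if $C_2$ is large.
The probability that $\hat x^\alpha$ visits a cube visited by $d$ of the other sets is at
most $3k(C\rho)^d$. By \eqref{range}, this is at most $\frac18$ for small $\rho$.

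By Markov's inequality, with probability at least $\frac12$ there are $M$ clusters for which
neither event occurs. They form a good family. By symmetry, the first $M$ clusters form a
good family with probability at least $\frac12\binom{2M}M^{-1}$. So the set $\mathcal A$ of
good $M$-tuples with roots in $\Lambda'$ satisfies
\begin{equation}\label{goodA}
 \zeta_n^{\otimes M}(\mathcal A)\ge\tfrac12\big(|\Lambda'|Z_n/8\big)^M .
\end{equation}

\emph{Step 2: reconnecting.} Take a good family, and choose hubs for the sets
$\hat x^\alpha$ by Lemma~\ref{lem:hub}. Consider one cluster $x=x^\alpha$, put $D=D^\alpha$,
and write $h(\xi)$ for its hub in the cube containing $\xi\in\hat x$. Let $\Gamma$ be the
union of the following segments. For each $i\in D$ and each $j$ with $|x_i-x_j|\le R$, take
$[h(x_i),h(x_j)]$. If $j\notin D$, take also $[h(x_j),x_j]$.

Since $|D|<n$, there is at least one fragment. Assign to a particle $i\notin D$ its fragment,
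and to $i\in D$ the component of $\Gamma$ containing $h(x_i)$. Every fragment and every
component occurs in this way. Particles at distance $\le r-4\eta$ are assigned equal or
adjacent vertices of the graph in Lemma~\ref{lem:join}(ii). That graph is therefore
connected, and the lemma produces an $r$-connected set $G$. As $\Gamma$ lies within
$2\sqrt d\,\ell$ of the particles of $D$, we have $|G|\le n+C_3|D|\le k$.

\emph{Step 3: restoring the size.} Let $\Gamma'$ be the polygonal path through the hubs
$h(x_p+(jR,0,\dots,0))$, $0\le j\le2k$. If $p\notin D$, put the segment $[x_p,h(x_p)]$ in
front of it. In either case $\Gamma'$ starts at distance $<r$ from $G$. As long as its end
has distance $>r$ from $G$, it contains a point at distance exactly $r$ from $G$, and we may
add that point to $G$.

Initially $G$ extends at most $\ell$ to the right of $x_p$, and each addition increases this
by at most $R$. The end of $\Gamma'$ lies at least $2kR-\ell$ to the right of $x_p$. Since
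$kR>2\ell$ for small $\rho$, we can continue until $|G|=k$. Label the points added in Steps 2
and 3 by $D\cup\{n+1,\dots,k\}$. This gives an $s$-rearrangement $y^\alpha$ of $x^\alpha$.

\emph{Step 4: conclusion.} Every particle of $y^\alpha$ lies on the skeleton of
$\hat x^\alpha$ or within $\sqrt d\,\ell$ of a particle of $x^\alpha$ outside $D^\alpha$. In
both cases it lies within $2\sqrt d\,\ell$ of $\hat x^\alpha$. By the definition of
$D^\alpha$, a particle of the second kind is more than $3\sqrt d\,\ell$ away from every
$y^{\alpha'}$ with $\alpha'\ne\alpha$. Different skeletons are more than $2R$ apart. So the
$y^\alpha$ have mutual distances $>2R$, and they have distance $>R$ from the complement of
$\Lambda$.

Let $\mathcal B$ be the set of $M$-tuples of $k$-clusters in $\Lambda$ with mutual distances
$>R$. By Lemma~\ref{lem:transfer}, \eqref{goodA} and $s$ applications of
Lemma~\ref{lem:apriori}(i),
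\[
 P_\Lambda(M\ve_k)=\frac{\zeta_k^{\otimes M}(\mathcal B)}{(|\Lambda|Z_k)^M}
 \ge\e^{-CMs(\beta+\log k)}\ge\e^{-C\Theta\rho^2|\Lambda|}
\]
for large $\Lambda$. Lemma~\ref{lem:var} completes the proof.
\end{proof}

\subsection{General case}

\begin{proof}[Proof of Theorem~\ref{thm1}]
\emph{Upper bounds.} The finitely supported $\vr$ with $\rho_\infty=0$ are dense in
$\mathcal M_\rho$. By lower semicontinuity, it suffices to prove the upper bound in
\eqref{main} for them. Let $K=\lfloor1/(2\omega\rho)\rfloor$ and
$\sigma=\rho-\rho_{\le K}$. In view of \eqref{small}, we need only bound
$\Delta(\sigma,\vr_{>K})$ when $\sigma>0$.

With $p_k=k\rho_k/\sigma$, the sequence $\vr_{>K}$ is the convex combination
$\sum_{k>K}p_k\frac\sigma k\ve_k$. Convexity of $f(\beta,\sigma,\cdot)$ and the formula for
$f^\id$ give
\[
 \Delta(\sigma,\vr_{>K})\le\sum_{k>K}p_k\Delta_k(\sigma)
 +\sigma\sum_{k>K}\frac{p_k}k\log\frac1{p_k}.
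\]
By Lemma~\ref{lem:insert} and Proposition~\ref{prop:mono},
$\Delta_k(\sigma)\le\Delta_k(\rho)\le C\Theta\rho^2$. By \eqref{tlog}, the last term is at
most $C\rho K^{-1}\log K\le C\Theta\rho^2$. This proves the upper bound in \eqref{main}.
Applying it to the last term of \eqref{small} gives \eqref{refined}.

\emph{Lower bound.} Take an approximating sequence and let $M=\sum_kN_k$. First throw the
$\lceil M/2\rceil$ largest clusters, which contain at least $N/2$ particles. Suppose that they
lie in $\Lambda$, have mutual distances $>R$, and have total $W$ at most $C_1N$. Let $g$ be
the sum of the indicator functions of the balls of radius $R/2$ around their particles. Then
$\int_\Lambda g\ge cN$ and $\int g^2\le CN$. By the Cauchy--Schwarz inequality, these balls
cover a volume of at least $cN$ in $\Lambda$. The roots of the other clusters must avoid
them. With Lemma~\ref{lem:apriori}(iii) we obtain
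\[
 P_\Lambda(\vN)\le\e^{-2N}+(1-cN/|\Lambda|)^{\lfloor M/2\rfloor}.
\]
Since $\liminf M/|\Lambda|\ge m$ and $m\le1$, Lemma~\ref{lem:var} gives
$\Delta(\rho,\vr)\ge c\rho m$.
\end{proof}

\section{Proof of Theorems~\ref{thm2} and~\ref{thm3}}\label{sec3}

We return to Assumption (V) alone. Throughout this section,
\[
 K=\lfloor1/(2\omega\rho)\rfloor,\qquad\tau=\sum_{k>K}k\rho_k^\id,\qquad
 \vr'=(\rho_k^\id\1\{k\le K\})_k .
\]
Inserting an isolated particle shows that, for small $N/|\Lambda|$,
\begin{equation}\label{monotone}
 Z_\Lambda(N+1)\ge\frac{|\Lambda|-\omega N}{N+1}Z_\Lambda(N)\ge Z_\Lambda(N).
\end{equation}
As in \cite[Section 3.2]{JK}, substituting \eqref{idealmin} gives, for
$\vr\in\mathcal M_\rho$,
\begin{equation}\label{entropy}
\begin{aligned}
 \beta f^\id(\beta,\rho,\vr)-\beta f^\id(\beta,\rho)&=H(\vr;\vr^\id)+\lambda\rho_\infty,\\
 H(\vr;\vr^\id)&=m^\id\varphi\Big(\frac m{m^\id}\Big)
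 +mH\Big(\frac\vr m;\frac{\vr^\id}{m^\id}\Big),
\end{aligned}
\end{equation}
where $\varphi(t)=1-t+t\log t\ge0$.

\subsection{Tail estimates}

\begin{lemma}\label{lem:tail}
\begin{itemize}
\item[(i)] If $\lambda>0$, then $\Delta(\rho)\le2\omega\rho^2+C\Theta\tau$.
\item[(ii)] Either $\lambda>0$ and $\tau\le\rho^3$, or
\begin{equation}\label{second}
 \log(1/\rho)\le C(1+\beta)\qquad\text{and}\qquad\lambda\le C(1+\beta)\rho .
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
(i) By \eqref{monotone}, $f(\beta,\rho)\le f(\beta,\rho-\tau)\le f(\beta,\rho-\tau,\vr')$.
Lemma~\ref{lem:insert} gives $\Delta(\rho-\tau,\vr')\le2\omega\rho^2$, and \eqref{idealmin}
gives
\[
 \beta f^\id(\beta,\rho-\tau,\vr')-\beta f^\id(\beta,\rho)\le\tau(1-\beta\mu^\id).
\]
By \eqref{kappa}, $\rho\le\sum_kk\,\e^{(\kappa+\beta\mu^\id)k}$. Hence
$\e^{\kappa+\beta\mu^\id}\ge\rho/4$, so that $-\beta\mu^\id\le C\Theta$.

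(ii) Suppose that $\log(1/\rho)\ge2\kappa$. Then $\rho<\e^{-\kappa}\le z_1\le\rho_\sat$, so
$\lambda>0$. Also $\e^{\beta\mu^\id}=\rho_1^\id\le\rho$, whence
$\rho_k^\id\le(\e^\kappa\rho)^k\le\rho^{k/2}$ and $\tau\le\rho^3$.

Suppose next that $\lambda\ge C'\rho\log(1/\rho)$ with $C'$ large. Then \eqref{super} gives
$\tau\le c_0^{-1}\sum_{k>K}k\e^{-\lambda k}\le\rho^3$. If neither supposition holds, we have
\eqref{second}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm2}}

\subsubsection{Free energy}
Cluster sizes need not be preserved now, so overlaps can simply be deleted. Without
superstability we have no bound on $W$. We avoid the need for one by always deleting on the
less crowded side of an overlap.

\begin{prop}\label{prop:del}
For all $\beta>0$ and all small $\rho$, we have $\Delta(\rho)\le C\Theta\rho^2$.
\end{prop}

\begin{proof}
Approximate $(\rho,\vr^\id)$ by a sequence $(\Lambda,\vN)$ in which all cluster sizes are at
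most $|\Lambda|^{1/(2d)}$. Throw these clusters into $\Lambda$. They lie in a cube
$\Lambda^+$ with $|\Lambda^+|/|\Lambda|\to1$. Let $S$ be the number of unordered pairs of
particles from different clusters at distance $\le2R$, and let
$s=\lceil2^d\omega N^2/|\Lambda|\rceil$. The mean of $S$ is at most $s/2$. Therefore
\begin{equation}\label{label}
 \tfrac12Z_\Lambda^\id(\vN)\le\frac1{N!}\sum_\pi\int_{(\Lambda^+)^N}
 \e^{-\beta\sum_{P\in\pi}U(x_P)}\1\{\text{all $x_P$ are connected},\ S\le s\}\,\dd x,
\end{equation}
where $\pi$ runs over the set partitions of $\{1,\dots,N\}$ and $S$ refers to the blocks of
$\pi$.

Given $x$ and $\pi$, let $w_i$ count the particles of the block of $i$ within $R$ of $x_i$.
Let $D$ be the set of those $i$ for which some $j$ in another block has $|x_i-x_j|\le R$ and
$w_j\ge w_i$. Outside $D$, particles of different blocks are more than $R$ apart. For
$i\in D$, the number $w_i\le w_j$ is at most the number of particles of other blocks within
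$2R$ of $x_i$. Hence
\[
 |D|\le\sum_{i\in D}w_i\le2s,\qquad U(x_{D^c})\le\sum_{P\in\pi}U(x_P)+4Bs .
\]

At most $3s$ pairs at distance $\le R$ meet $D$, and every other pair at distance $\le R$
lies inside a block. Since the blocks are connected, $\pi$ is determined once we know which
of the former pairs lie inside a block. So a given $(x,D)$ arises from at most $8^s$
partitions. Sum over $D$ in \eqref{label} and integrate out $x_D$. With \eqref{monotone} this
gives
\[
 \tfrac12Z_\Lambda^\id(\vN)\le8^s\e^{4\beta Bs}\sum_{j\le2s}
 \frac{|\Lambda^+|^j}{j!}Z_{\Lambda^+}(N-j)
 \le8^s\e^{4\beta Bs}\Big(\frac{\e|\Lambda^+|}{2s}\Big)^{2s}Z_{\Lambda^+}(N).
\]
As $s/|\Lambda|\to2^d\omega\rho^2$, the claim follows from Lemma~\ref{lem:var}.
\end{proof}

The lower bound in Theorem~\ref{thm2}(1) follows from Lemma~\ref{lem:var}. In the first
alternative of Lemma~\ref{lem:tail}(ii), the upper bound follows from
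Lemma~\ref{lem:tail}(i). In the second we have $\Theta\le C(1+\beta)$, and it follows from
Proposition~\ref{prop:del}.\qed

\subsubsection{Minimisers}
Let $\mu$ be a subgradient of $f(\beta,\cdot)$ at $\rho$, and put
$\delta=\beta(\mu-\mu^\id)$.

\begin{lemma}\label{lem:EL}
We have $0\le\delta\le\lambda+\Delta(2\rho)/\rho$. Every minimiser $\vr$ of
$f(\beta,\rho,\cdot)$ satisfies
\begin{equation}\label{EL}
 (1-\omega k\rho)\,\e^{\delta k}\rho_k^\id\le\rho_k\le\e^{\delta k}\rho_k^\id
 \qquad(k\in\N).
\end{equation}
\end{lemma}

\begin{proof}
The pair $(\rho,\vr)$ minimises $f(\beta,\tilde\rho,\tilde\vr)-\mu\tilde\rho$ over both
variables. Along the line $(\rho+kt,\vr+t\ve_k)$, the function
$\beta f^\id-\beta\mu\tilde\rho$ has derivative
$\log\big((\rho_k+t)/(\e^{\delta k}\rho_k^\id)\big)$. By Lemma~\ref{lem:insert}, $\Delta$
does not increase when we move to $t<0$. This gives the upper bound in \eqref{EL}. If
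$\omega k\rho<1$, moving to a small $t>0$ increases $\Delta$ by at most
$-t\log(1-\omega k(\rho+kt))$. This gives the lower bound.

Suppose that $\delta<0$. Then $\mu<f_\infty^\cl$, and \eqref{EL} gives
$0<\rho_\infty<\rho$. Delete all clusters larger than $n$ from an approximating sequence and
let $n\to\infty$. Lemma~\ref{lem:var} shows that
$\Delta(\rho-\rho_\infty,\vr)\le\Delta(\rho,\vr)$. So passing to $(\rho-\rho_\infty,\vr)$
lowers $f-\mu\tilde\rho$ by at least $\rho_\infty(f_\infty^\cl-\mu)>0$, a contradiction.

Finally, $f^\id(\beta,2\rho)\le f^\id(\beta,2\rho,\vr^\id)
=f^\id(\beta,\rho)+\rho f_\infty^\cl$. Hence
\[
 \beta\mu\rho\le\beta f(\beta,2\rho)-\beta f(\beta,\rho)
 \le\beta\rho f_\infty^\cl+\Delta(2\rho).\qedhere
\]
\end{proof}

We claim that $\delta\le C(1+\beta)\rho$. Under \eqref{second}, this follows from
Lemma~\ref{lem:EL} and part (1) at density $2\rho$. Otherwise $\lambda>0$ and
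$\tau\le\rho^3$. If $\delta\ge2\omega\rho$, then \eqref{EL} gives
\[
 \rho\ge\sum_{k\le K}k\rho_k\ge\sum_{k\le K}k\rho_k^\id\e^{(\delta-2\omega\rho)k}
 \ge(\rho-\rho^3)\,\e^{\delta-2\omega\rho},
\]
so $\delta\le C\rho$. This proves the claim, and with \eqref{EL} the pointwise bounds of
Theorem~\ref{thm2}(2). From \eqref{EL} and $\delta\ge0$ we also get
\begin{equation}\label{parts}
 (\rho_k^\id-\rho_k)_+\le\omega\rho\,k\rho_k^\id,\qquad
 (\rho_k-\rho_k^\id)_+\le\delta\,k\rho_k .
\end{equation}
Summing over $k$ completes the proof of Theorem~\ref{thm2}.\qed

\subsection{Proof of Theorem~\ref{thm3}}

Constants may now depend on $v$ and $\eps$. We first show that in both cases
\begin{equation}\label{two}
 \sum_kk^2\rho_k^\id\le Cm^\id\qquad\text{and}\qquad\Delta(\rho)\le C\rho\,m^\id .
\end{equation}

\emph{Case (a).} Write $\rho=\e^{-\beta\nu}$. Choose $l$ with
$E_l-le_\infty\le\nu^*+\eps/4$. For large $\beta$ we have
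$Z_l\ge\e^{-\beta(le_\infty+\nu^*+\eps/2)}$. So $\rho_l^\id\le\rho$ implies
\[
 l(\mu^\id-e_\infty)\le-(\nu-\nu^*-\eps/2)\le-c\nu .
\]
Since $E_k\ge ke_\infty$, \eqref{kappa} now gives $\rho_k^\id\le\rho^{ck}$ for all $k$, with
a smaller $c$. As $z_k^{1/k}\to1$, this forces $\lambda>0$. Moreover, there is a constant
$k_1$ with $\sum_{k>k_1}k^2\rho_k^\id\le\rho^3$. Thus $\rho\le k_1m^\id+\rho^3$. This gives
$m^\id\ge c\rho$ and the first bound in \eqref{two}. The second follows from
Lemma~\ref{lem:tail}(i), because $\tau\le\rho^3$ and $\Theta\le C\log(1/\rho)$.

\emph{Case (b).} By (H4) and \eqref{kappa}, there is a constant $k_1\ge1$ with
$\sum_{k>k_1}k^2z_k/z_1\le1$ for all large $\beta$. Since
$\rho_k^\id=\rho_1^\id(z_k/z_1)\e^{-\lambda(k-1)}$, the first bound in \eqref{two} follows.

The left-hand side in (H3) is at most $Z_kq_k([0,a]^d)$. By Lemma~\ref{lem:pack},
$\Delta_k(\sigma)\to0$ as $k\to\infty$ for all $\sigma$ below a threshold that does not
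depend on $\beta$. Lower semicontinuity gives $\Delta(\sigma,\boldsymbol0)=0$ for these
$\sigma$. We use $\vr'$ as a trial distribution at density $\rho$. By \eqref{small} and
\eqref{entropy},
\[
 \Delta(\rho)\le2\omega\rho\sum_kk\rho_k^\id+\sum_{k>K}(1+\lambda k)\rho_k^\id .
\]
For $k\ge2$ we have $(1+\lambda k)\e^{-\lambda(k-1)}\le2$. So the last sum is at most
$2m^\id/K^2$ once $K\ge k_1$. This proves \eqref{two}.

\emph{Minimisers.} By \eqref{parts} and \eqref{two},
$\sum_kk(\rho_k^\id-\rho_k)_+\le C\rho m^\id$. If $\rho\le\rho_\sat$, then
$\sum_kk\rho_k\le\sum_kk\rho_k^\id$, so the same bound holds for
$\sum_kk(\rho_k-\rho_k^\id)_+$.

If $\rho>\rho_\sat$, we are in case (b). Then $\lambda=0$, and $m^\id$ takes the same value
at $\rho$ and $2\rho$. Lemma~\ref{lem:EL} and \eqref{two} give $\delta\le Cm^\id$. Hence
\[
 \sum_k(\rho_k-\rho_k^\id)_+\le\sum_{k\le1/m^\id}(\e^{\delta k}-1)\rho_k^\id
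 +\sum_{k>1/m^\id}\rho_k\le C(m^\id)^2+\rho\,m^\id\le C\rho\,m^\id .
\]
This bounds the second term in \eqref{sharp}, and it shows $m\ge m^\id/2$ for small $\rho$.
For any minimiser, \eqref{entropy} gives
\begin{equation}\label{last}
 \Delta(\rho)\ge\Delta(\rho,\vr)+m^\id\varphi\Big(\frac m{m^\id}\Big)
 +mH\Big(\frac\vr m;\frac{\vr^\id}{m^\id}\Big),
\end{equation}
with all three terms nonnegative. This bounds the third term in \eqref{sharp}.

\emph{Lower bound.} Inequality \eqref{last} needs neither (a) nor (b). If $m\ge m^\id/2$,
its first term is at least $c\rho m^\id$ by Theorem~\ref{thm1}. Otherwise its second term is
at least $\varphi(\frac12)m^\id$.\qed

\appendix
\section{The factor $\beta$ is necessary}\label{app}

We construct potentials that favour large rigid rings. Rings of $n$ particles cannot be
packed at densities much above $1/n$, so at such densities the true system has to break
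them.

\begin{prop}
Let $d=2$ and $R=4$. For all large $n$ there is a superstable potential $v_n$ satisfying
{\rm(V)}, with $b$, $A$ and $B$ independent of $n$, such that at the density $\rho=26/n$
\[
 \liminf_{\beta\to\infty}\frac{\Delta(\rho)}{\beta\rho^2}\ge c>0,
\]
where $c$ does not depend on $n$.
\end{prop}

\begin{proof}
Take $r_{\rm hc}=\frac12$ and $b=\frac72$. A particle then has at most $N_*=225$ others
within distance $b$. Put $\alpha=1/(2N_*)$. Let $d_1=1<d_2<d_3$ be the three shortest
distances in the regular $n$-gon of side $1$. For large $n$ they are close to $1,2,3$, and
the next distance exceeds $b$. Let $\delta>0$ be small, depending on $n$. Choose $v_n$
satisfying (V) such that
\begin{itemize}
\item $v_n(d_1)=-1$, $v_n(d_2)=-\alpha$ and $v_n(d_3)=0$, and these are the minima of $v_n$
 on the intervals $[d_j-\delta,d_j+\delta]$;
\item $v_n\ge-\delta$ on $[b-\delta,b]$;
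\item $v_n\ge2N_*$ on the rest of $[0,b]$. We call these distances \emph{forbidden}.
\end{itemize}
The hard core and the bound $v_n\ge-1$ give uniform constants $A$ and $B$. The $n$-gon shows
that $E_n\le-(1+\alpha)n$. The trial distribution $\frac\rho n\ve_n$ therefore gives
\begin{equation}\label{ringideal}
 \limsup_{\beta\to\infty}f^\id(\beta,\rho)\le-(1+\alpha)\rho .
\end{equation}

Now take $N$ particles of finite energy in a large square $\Lambda$, with
$N/|\Lambda|\to\rho$. As long as some pair has a forbidden distance, remove one of its
particles. Each removal lowers the energy. Let $N'$ particles remain. Call two of them
\emph{$j$-th neighbours} if their distance is within $\delta$ of $d_j$.

Two first neighbours of a particle subtend an angle close to $60^\circ$ or $180^\circ$, so
there are at most two. A first and a second neighbour subtend an angle close to $0^\circ$,
$\arccos\frac14\approx75.5^\circ$ or $180^\circ$. Hence a particle with two first neighbours
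at about $60^\circ$ has no second neighbour. A particle with two nearly opposite first
neighbours has at most two second neighbours, nearly on the same line. Call a particle
\emph{perfect} if it has two first and two second neighbours, and let $I$ be the number of
remaining particles that are not perfect. Assign half of each pair energy to each partner. A
perfect particle receives at least $-1-\alpha-N_*\delta$, and any other particle at least
$-1-\frac\alpha2-N_*\delta$. Thus the original configuration satisfies
\begin{equation}\label{ringU}
 U+(1+\alpha)N\ge(N-N')+\tfrac\alpha2I-N_*\delta N .
\end{equation}

A perfect particle is the middle one of five nearly collinear particles, whose distances at
lags $1,2,3$ are within $\delta$ of $d_1,d_2,d_3$. For $\delta=0$, lags $1$ and $2$ would
force the turning angles to be $\pm2\pi/n$, and lag $3$ would force equal signs. So if
$\delta$ is small enough, a non-backtracking walk of $n$ steps along first neighbours,
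through perfect particles, follows a regular $n$-gon to within $\frac1{10}$. By the hard
core, it returns to its starting particle. Call such a cycle a \emph{ring}. Every remaining
particle outside the rings is within $n$ steps of a particle that is not perfect. So there
are at most $(2n+1)I$ of them.

The circumcircles of the $n$-gons of two different rings cannot meet. Otherwise the rings
would contain two particles at distance less than $\frac32$, and these would have a third
first neighbour. The circles have equal radii, at least $n/(2\pi)$, so they bound disjoint
discs. Hence the rings contain at most $(4\pi+o(1))|\Lambda|/n\le N/2$ particles, and
$I\ge(N'-N/2)/(2n+1)$. For small $\delta$, \eqref{ringU} now gives
$U+(1+\alpha)N\ge\alpha N/(10n)$. Consequently
\[
 \liminf_{\beta\to\infty}f(\beta,\rho)\ge-(1+\alpha)\rho+\frac\alpha{260}\rho^2 .
\]
Together with \eqref{ringideal}, this proves the proposition.
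\end{proof}

\end{document}
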